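\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{{\mathbf N}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\E{{\mathbf E}}
\def\Oo{{\mathcal O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\begin{document}
\setcounter{tocdepth}{2}
\title{ORDER DOMAINS AND DIVISORS AT INFINITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A18, 14G50, 14M25, 13P10}

\begin{abstract}
Let $R$ be a finitely generated domain over a perfect field $k$ of positive characteristic, for instance a finite field. It is an order domain if the negatives of its values under some valuation with residue field $k$ form a well ordered set. In dimension one this means having a single place at infinity, which is rational. We characterize order domains in every dimension: the pole order along one prime divisor, carrying a rational place, must bound all other pole orders linearly. We deduce that the two definitions of order domains used in coding theory agree for these rings, and we solve Sweedler's problem over $k$ for real valuations of maximal rational rank. Over a finite field, every normal order domain of dimension two has a weight with finitely generated semigroup. This fails without normality.
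\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this text $R$ is a finitely generated domain of dimension $n\geq 1$ over a field $k$, and $K$ is its field of fractions. Valuations are trivial on $k$, and those with residue field $k$ are called \emph{rational}. A \emph{weight} on $R$ is a function $\rho=-\nu$, where $\nu$ is a rational valuation of $K$ of any rank, such that the semigroup $\rho(R\setminus\{0\})$ is well ordered. The ring $R$ is an \emph{order domain} if it has a weight.\footnote{This is the definition of Geil and Pellikaan, written in terms of valuations. For the translation see \cite{G-P}, \cite{O} and \cite[Section 3]{L}.} A \emph{prime divisor} $E$ is a discrete valuation $\ord_E$ of $K$ whose residue field $k(E)$ has transcendence degree $n-1$. We write $\deg_E=-\ord_E$ for the pole order.

Well ordering is the property which makes division algorithms stop. For this reason Sweedler \cite{S} proposed weights as a replacement for monomial orders, which raised the problem of recognizing the valuations that give weights on a polynomial ring (see \cite{M-S}, \cite{Mo}). Order domains over finite fields were introduced by H{\o}holdt, van Lint and Pellikaan \cite{H-L-P} as the rings whose evaluation codes can be treated like one point codes on curves. They required the order type of the semigroup to be that of $\N$. Geil and Pellikaan \cite{G-P} later allowed any well order.

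Which affine varieties have an order domain as their ring of functions? For curves the answer is due to Matsumoto \cite{Ma}: there must be exactly one place at infinity, and it must be rational. In higher dimension, constructions were given by O'Sullivan \cite{O} and by Little \cite{L}, who starts from an irreducible ample divisor. The weights with finitely generated semigroup were described in \cite{G-P}. For the affine plane the valuations at infinity have been studied in detail; see \cite{G-M}, \cite{Mon}, \cite{X}. To our knowledge no geometric condition both necessary and sufficient was known for any $n\geq 2$.

Our main result gives such a condition in all dimensions, when $k$ is perfect of characteristic $p>0$. \emph{The ring $R$ is an order domain if and only if there is a prime divisor $E$ such that $k(E)$ has a rational valuation and every pole order is bounded on $R$ by a constant multiple of $\deg_E$.} Sufficiency is essentially Little's construction. Necessity is the difficult part, because a weight need not resemble a pole order. Its rational rank can be less than $n$, and Section \ref{basic} shows that its order type can exceed any given countable ordinal. We proceed as follows:
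\begin{enumerate}
\item Extract $p$-th roots of the elements of $R$ and project them back to $K$. The results stay in one fractional ideal, on which the weight is still well ordered.
\item Use this to replace $\nu$, one archimedean level at a time, by a valuation of rational rank $n$ whose cone of values on $R$ contains no line and no positive vector.
\item Separate this cone from an orthant. A rational separating form defines $E$.
\end{enumerate}

Two elementary facts will be used throughout. First, a subspace on which a rational valuation takes at most $M$ values has dimension at most $M$. Second, a weight is positive on $R\setminus k$. Indeed the powers of an element of negative weight would have decreasing weights, and an element of weight zero differs from a constant by $0$ or by an element of negative weight.

\begin{example}
The ring $R=k[x,y,z]/(x^2+y^2+z^2-xyz)$ of the Markov surface is not an order domain. Suppose that $x,y,z$ have weights $0<a\leq b\leq c$. Since $a+b+c>2b$, the equation forces $c=a+b$. The element $z'=xy-z$ satisfies $zz'=x^2+y^2$, so its weight is at most $b-a<c$. The substitution $z\mapsto z'$ is an automorphism of $R$. We can therefore repeat the argument indefinitely, and the weight of the product of the three coordinates decreases at each step.
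\end{example}

The characterization is Theorem \ref{main}. It implies that allowing arbitrary well orders produces no new finitely generated order domain over $k$ (Corollary \ref{agree}). The proof also solves Sweedler's problem for real valuations of rational rank $n$ (Corollary \ref{sweedler}).

One would like in addition a weight with finitely generated semigroup. Then $R$ is defined by binomials plus terms of lower weight, and is a flat deformation of a toric algebra (see \cite{G-P}, \cite{L}). In the last section we prove that such a weight exists for normal order domains of dimension two over finite fields, and we give an order domain of dimension two which has none.

\section{Rational valuations on the perfect closure and well ordered sets of values}

In this section $k$ is perfect of characteristic $p>0$ and $K$ is any finitely generated extension of $k$, of transcendence degree $n$. For a domain $A$ of characteristic $p$ we denote by $A^\infty=\bigcup_jA^{1/p^j}$ its perfect closure. A valuation of $K$ extends uniquely to $K^\infty$. We keep the same letter for the extension, which is rational if the original valuation is. The norm $\Vert\cdot\Vert$ on $\R^l$ is the maximum of the absolute values of the coordinates.

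\subsection{Inseparable local uniformization (after \cite{Tem})}

We use the following result.

\begin{theorem}[Temkin]\label{temkin}
Let $\nu$ be a non trivial valuation of $K$ and $\Sigma\subset K^*$ a finite set. There exist a finite purely inseparable extension $K'$ of $K$ and a regular local ring $\Oo$, essentially of finite type over $k$, with field of fractions $K'$ and dominated by $\nu$, with the following property. In a suitable regular system of parameters of $\Oo$, each element of $\Sigma$ is a unit times a Laurent monomial.
\end{theorem}

This is \cite[Theorem 1.5.1]{Tem}. One applies it to a normal affine model of $\nu$ and to a principal divisor containing the center of $\nu$ and the zeros of numerators and denominators of the elements of $\Sigma$. It provides a normal crossings divisor, whose crossings become strict after blowing up its strata.

Let $\xi=(\xi_1,\ldots,\xi_l)$ be a regular system of parameters of such a ring $\Oo$, and let $\kappa$ be its residue field. Choose an isomorphism $\widehat\Oo\simeq\kappa[[\xi]]$. If $g\in\Oo$ is not zero, its support has finitely many minimal elements $m_1,\ldots,m_j$ for the product order, and
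\begin{equation}\label{expansion}
g=c_1\xi^{m_1}+\cdots+c_j\xi^{m_j}\qquad\text{with } c_i\in\Oo^* .
\end{equation}
Indeed such an expression with $c_i\in\Oo$ exists by faithful flatness, and the coefficient of $\xi^{m_i}$ shows that $c_i$ is a unit. Dividing by a monomial extends (\ref{expansion}) to $\Oo[1/\xi_1\cdots\xi_l]$. A vector $w\in\R_{>0}^l$, viewed as a linear form on exponents, defines a \emph{monomial valuation} $\mu_w$, the $w$-order of power series. We have $\mu_w(g)=\min_iw(m_i)$.

\begin{lemma}\label{perron}
If in Theorem \ref{temkin} the valuation $\nu$ is real, one can choose $\Oo$ and parameters $(x_1,\ldots,x_r,y_1,\ldots,y_s)$, with $r\geq1$, so that the $\nu(x_i)$ are linearly independent over $\Q$ and each element of $\Sigma$ is a unit times a Laurent monomial in the $x_i$ alone.
\end{lemma}

\begin{proof}
Let $t_1,\ldots,t_l$ be the parameters given by the theorem, and let $L\subset\Z^l$ be the lattice of relations between their values. By the Perron algorithm (see \cite{Z}, \cite{El}), the group generated by the $\nu(t_j)$ has a basis of positive elements $\nu(t^{a_1}),\ldots,\nu(t^{a_r})$ in which each $\nu(t_j)$ has coordinates in $\N$. Set $x_i=t^{a_i}$ and $P=k[x_1,\ldots,x_r][t^L]$. This ring contains $k[t]$ and has the same field of fractions.

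Since $k$ is perfect, $\Oo$ is a localization of a smooth $k[t]$-algebra. Therefore $\Oo\otimes_{k[t]}P$ is a localization of a smooth $P$-algebra. By flatness it is a subring of $K'$, and it lies in the valuation ring of $\nu$. Its local ring at the center of $\nu$ is regular, the $x_i$ are part of a regular system of parameters there, and each $t_j$ is a unit times a monomial in the $x_i$.
\end{proof}

\subsection{Components with respect to a $p$-basis}

Set $\E=\Z[1/p]\cap[0,1)$ and let $z=(z_1,\ldots,z_n)$ be a $p$-basis of $K$. Each $f\in K^\infty$ is in a unique way a finite sum
$$f=\sum_{e\in\E^n}f_ez^e,\qquad f_e\in K.$$
We call the $f_e$ the \emph{components} of $f$. For $S\subset K^\infty$, let $N_z(S)\subset K$ be the $k$-vector space spanned by the components of the elements of $S$. The next lemma is a form of the familiar contracting property of Cartier operators (compare \cite{AnG}).

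\begin{lemma}\label{contract}
1) If $R$ is a finitely generated $k$-algebra with field of fractions $K$, then $N_z(R^\infty)\subset c^{-1}R$ for some non zero $c\in R$.

\noindent 2) For $h_1,\ldots,h_l\in K^*$, the space $N_z(\{h^e\mid e\in\E^l\})$ is finite dimensional.
\end{lemma}

\begin{proof}
Let $Y$ be a normal projective model of $K$ and $P$ a point of codimension one of $Y$. Since $\Oo_{Y,P}^{1/p}$ is a finite $\Oo_{Y,P}$-module, there is a constant $c_P\geq0$ such that $\ord_Pf_e\geq\ord_Pf-c_P$ for $f\in K^{1/p}$. Taking $p^j$-th roots, we see that decomposing an element of $K^{1/p^{j+1}}$ over $K^{1/p^j}$ lowers $\ord_P$ by at most $c_P/p^j$. The components are obtained by a succession of such decompositions, so
$$\ord_Pf_e\geq\ord_Pf-2c_P\qquad\text{for all } f\in K^\infty .$$
For all but finitely many $P$ the $z_i$ are \'etale coordinates at $P$, hence a $p$-basis of $\Oo_{Y,P}$. For these $P$ the inequality $\ord_Pf\geq0$ implies $\ord_Pf_e\geq0$.

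It follows that the components of the $h^e$ have their poles bounded by one divisor on $Y$, which proves 2). For 1), choose $Y$ so that it contains the spectrum of the normalization $\tilde R$ as an open subset. On that subset the components of the elements of $R^\infty$ have their poles bounded by one divisor. So a fixed non zero element multiplies them into $\tilde R$, and we multiply further by a non zero element of the conductor.
\end{proof}

For $k$-subspaces $F,N$ of $K^\infty$ we denote by $FN$ the space spanned by the products of their elements.

\begin{definition}\label{adm}
Let $\nu$ be a rational valuation of $K$. A subset $S\subset K^\infty\setminus\{0\}$ is \emph{admissible} for $\nu$ if:
\begin{itemize}
\item[(a)] $S\subset B^\infty$ for some finitely generated $k$-algebra $B\subset K$;
\item[(b)] for every finite dimensional subspace $F\subset K^\infty$, the set $-\nu(FN_z(S)\setminus\{0\})$ is well ordered.
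\end{itemize}
\end{definition}

\begin{lemma}\label{invariance}
1) An admissible set remains admissible if we replace $K$ by a finite purely inseparable extension $K'$, and $z$ by any $p$-basis $z'$ of $K'$.

\noindent 2) If $-\nu$ is a weight on $R$, then $R^\infty\setminus\{0\}$ is admissible for $\nu$.
\end{lemma}

\begin{proof}
By Lemma \ref{contract}, 2), applied in $K'$, the $z'$-components of the $z^e$ span a finite dimensional space $F'$. We have $N_{z'}(S)\subset F'N_z(S)$, which gives 1).

For 2), let $q$ be a power of $p$ such that $F\subset K^{1/q}$. By Lemma \ref{contract}, 1), the $q$-th powers of the elements of $FN_z(R^\infty)$ lie in $c^{-1}R$ for some $c\neq0$. On this fractional ideal $-\nu$ takes a well ordered set of values.
\end{proof}

\subsection{Leading exponents in a chart}\label{chart}

Let $\nu$ be a non trivial rational valuation of $K$, and let $\nu_1$ be the valuation of rank one with which it is composed, taken with real values. Let $S$ be admissible for $\nu$, with $B$ as in Definition \ref{adm}.

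A \emph{chart} is a regular local ring $\Oo$, essentially of finite type over $k$, with field of fractions $K$ and dominated by $\nu_1$, together with parameters $\xi=(x_1,\ldots,x_r,y_1,\ldots,y_s)$, $r\geq 1$. We require that the $\nu_1(x_i)$ be linearly independent over $\Q$ and that $B$ be contained in $\Oo_x=\Oo[1/x_1\cdots x_r]$. By Lemmas \ref{perron} and \ref{invariance}, a chart exists after a finite purely inseparable extension of $K$, which changes neither $K^\infty$ nor admissibility.

Fix a chart. Its residue field $\kappa$ has transcendence degree $n-r-s$ and is a subfield of the residue field of $\nu_1$. So $\nu$ induces a rational valuation $\overline\nu$ of $\kappa$. Choose $w\in\R_{>0}^{r+s}$ with coordinates linearly independent over $\Q$ and such that
$$w_i=\nu_1(x_i)\quad(1\leq i\leq r),\qquad w_{r+j}\leq\nu_1(y_j)\quad(1\leq j\leq s).$$
The valuation $\mu=\mu_w$ has residue field $\kappa$. A non zero $f\in K^\infty$ has a \emph{leading exponent} $m(f)\in\Z[1/p]^{r+s}$, defined by $\mu(f)=w(m(f))$. It has a \emph{leading coefficient} $\lc f\in\kappa^\infty$, the $\mu$-residue of $f\xi^{-m(f)}$. If $f\in\Oo_x^\infty$, the last $s$ coordinates of $m(f)$ are non negative.

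\begin{lemma}\label{compare}
Let $g\in\Oo_x$ be non zero. Then $\nu_1(g)\geq\mu(g)$. If $m(g)=(a,0)$ with $a\in\Z^r$, then $\nu_1(g)=\mu(g)$ and the $\nu_1$-residue of $gx^{-a}$ is $\lc g$.
\end{lemma}

\begin{proof}
The exponents $m_i$ in the expression (\ref{expansion}) of $g$ have non negative last $s$ coordinates. Hence $\nu_1(\xi^{m_i})\geq w(m_i)$, with equality when these coordinates vanish. This gives the inequality. If $m(g)=(a,0)$, it also shows that the term with this exponent has smaller $\nu_1$-value than all the others.
\end{proof}

Let $\sigma$ be a family of units of $\Oo$ lifting a $p$-basis $\overline\sigma$ of $\kappa$. Then $z=(\xi,\sigma)$ is a $p$-basis of $\Oo$, by Nakayama's lemma applied to the free $\Oo$-module $\Oo^{1/p}$. We use this $p$-basis and set $N=N_z(S)$, so that $N\subset\Oo_x$.

\begin{lemma}\label{floor}
A non zero $f\in K^\infty$ has a component $g$ with $m(g)=\lfloor m(f)\rfloor$, the integer part being taken in each coordinate. Every non zero $\overline\sigma$-component of $\lc f$ is of the form $\lc g$ for such a component $g$.
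\end{lemma}

\begin{proof}
Write $f=\sum f_{e,e'}\xi^e\sigma^{e'}$. The values $\mu(\xi^e)$ are distinct modulo $\mu(K^*)$, and the $\overline\sigma^{e'}$ are linearly independent over $\kappa$. So the terms of least value cannot cancel. They are the terms with $e=m(f)-\lfloor m(f)\rfloor$ and $m(f_{e,e'})=\lfloor m(f)\rfloor$. Summing over them gives $\lc f=\sum\lc(f_{e,e'})\overline\sigma^{e'}$.
\end{proof}

Thus an exponent of $y$ which is less than $1$ disappears when we pass to a component, and on that component $\mu$ computes $\nu_1$ exactly. This is how the well ordering hypothesis on $\nu$ yields information about $\mu$.

\begin{proposition}\label{step}
With these notations:
\begin{enumerate}
\item The valuation $\mu$ is bounded above on $S$.
\item The closure of $m(S)$ contains no ray $\R_{\geq0}(a,0)$ with $a\in\R^r\setminus\{0\}$ and $w(a,0)=0$.
\item The subset $S_1=\{\lc f\mid f\in S,\ \Vert m(f)\Vert<1\}$ of $\kappa^\infty$ is admissible for $\overline\nu$.
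\end{enumerate}
\end{proposition}

\begin{proof}
By admissibility, for $F$ finite dimensional every non empty subset of $\nu_1(FN\setminus\{0\})$ has a largest element. In particular $\nu_1$ is bounded above on $N\setminus\{0\}$. If $f\in S$ and $g$ is as in Lemma \ref{floor}, then $\mu(f)\leq\mu(g)+\sum w_i\leq\nu_1(g)+\sum w_i$. This proves (1).

Suppose that there is a ray as in (2), with $\Vert a\Vert=1$. Let $\Lambda$ be the set of $c\in\Z^r$ such that $\Vert c-ta\Vert<1$ for some $t\geq0$, and set $T=\{w(c,0)\mid c\in\Lambda\}$. Let $F$ be the space spanned by the $x^d$ with $d\in\Z^r$, $\Vert d\Vert\leq3$.

Given $c\in\Lambda$ and a corresponding $t$, choose $f\in S$ with $\Vert m(f)-(ta,0)\Vert<1$. The last $s$ coordinates of $m(f)$ lie in $[0,1)$. So $f$ has a component $g$ with $m(g)=(a',0)$ and $\Vert a'-ta\Vert<2$. The element $x^{c-a'}g$ belongs to $FN$, and its $\nu_1$-value is $w(c,0)$ by Lemma \ref{compare}. Hence every non empty subset of $T$ has a largest element, and the largest element of $T$ is isolated in $T$.

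On the other hand, by Dirichlet's approximation theorem, for $0<\epsilon<1$ there are an integer $t'\geq1$ and a non zero $d\in\Z^r$ with $\Vert d-t'a\Vert<\epsilon$. We have $0<\vert w(d,0)\vert\leq\epsilon\sum w_i$, because the $w_i$ are independent and $w(a,0)=0$. For fixed $c\in\Lambda$ and small $\epsilon$, the vector $c+d$ lies in $\Lambda$. So $T$ has no isolated point. This contradiction proves (2).

For (3), choose a finitely generated $k$-algebra $A\subset\Oo$ in which $\xi$ generates a prime ideal $\mathfrak p$, with $\Oo=A_{\mathfrak p}$ and $B\subset A[1/x_1\cdots x_r]$. Let $J_\gamma\subset A$ be the ideal generated by the monomials $\xi^m$ with $w(m)\geq\gamma$. A non zero $g\in A$ lies in $J_\gamma$ for a largest $\gamma=w(m)$. Then $g$ is congruent to $c\xi^m$ modulo monomials of larger value, with $c\in A\setminus\mathfrak p$, so $\lc g\in A/\mathfrak p$. Since $\lc$ is multiplicative, we get $S_1\subset(A/\mathfrak p)^\infty$. This is condition (a).

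By Lemma \ref{floor}, the space $N_{\overline\sigma}(S_1)$ is spanned by elements $\lc g$ with $g\in N$, $m(g)=(a,0)$ and $a\in\{-1,0\}^r$. Let $\overline F\subset\kappa^\infty$ be the space spanned by the residues of finitely many $h_j\in\Oo^\infty$, and let $F$ be spanned by the $x^{-a}h_j$ with $a\in\{-1,0\}^r$. By Lemma \ref{compare}, the element $x^{-a}h_jg$ lies in the valuation ring of $\nu_1$ and has residue $\overline h_j\lc g$. So every non zero element $\overline\phi$ of $\overline FN_{\overline\sigma}(S_1)$ is the $\nu_1$-residue of some $\phi\in FN$. As $\overline\nu(\overline\phi)=\nu(\phi)$, condition (b) follows.
\end{proof}

\subsection{Passing to a valuation of maximal rational rank}

A \emph{block order} on $\R^n$ is a decomposition $\R^n=\R^{n_1}\times\cdots\times\R^{n_h}$ together with, on each factor, a linear form $w^{(i)}$ whose coefficients are linearly independent over $\Q$. A non zero real vector is \emph{positive} if its first non zero block $u_i$ satisfies $w^{(i)}(u_i)>0$. The positive vectors are stable under sums and positive multiples, and they define a total order on $\Q^n$.

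\begin{proposition}\label{maxrank}
Let $\nu$ be a rational valuation of $K$ and let $S$ be admissible for $\nu$. There exist a block order on $\R^n$ and a rational valuation $v$ of $K^\infty$ with value group $\Z[1/p]^n$, ordered by it, such that the closure of $v(S)$ contains no line through the origin and no ray spanned by a positive vector.
\end{proposition}

\begin{proof}
We use induction on $n$. If $n=0$ then $K=k$ and there is nothing to prove. Otherwise $\nu$ is not trivial, and we may assume that we have a chart as in subsection \ref{chart}. The induction hypothesis applies to $\kappa$, $\overline\nu$ and $S_1$, and gives a valuation $\overline v$ of $\kappa^\infty$. Set
$$v(f)=\bigl(m(f),\overline v(\lc f)\bigr),$$
taking $(\R^{r+s},w)$ as first block. This is the valuation composed of $\mu$ and $\overline v$. It is rational and has the required value group.

Suppose that the ray spanned by $u=(u_1,u')$ lies in the closure of $v(S)$. If $u_1=0$, the ray spanned by $u'$ lies in the closure of $\overline v(S_1)$. By induction this excludes positive rays and lines with $u_1=0$. If $u_1\neq0$, Proposition \ref{step}, (1) gives $w(u_1)\leq0$, so $u$ is not positive.

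Finally suppose that the whole line $\R u$ lies in the closure and that $u_1\neq0$. Then $w(u_1)=0$. The last $s$ coordinates of $u_1$ vanish, since they are non negative on $m(S)$. This contradicts Proposition \ref{step}, (2).
\end{proof}

\section{An example: weights of large order type on the plane}\label{basic}

The following construction shows that the given weight must in general be replaced by another one. It is of the kind used in \cite{O} and \cite{G-M}, and it works over any field.

Let $\delta_i=a_i/n_i$, $i\geq1$, be rational numbers in the interval $(1,2)$ whose denominators $n_i$ are distinct primes. In $k[x,y]$ define
$$u_1=y,\qquad u_{i+1}=u_i^{n_i}-x^{a_i}.$$
The polynomial $u_i$ is monic in $y$ of degree $n_1\cdots n_{i-1}$. So the finite products $x^{e_0}\prod u_i^{e_i}$, with $e_0\geq 0$ and $0\leq e_i<n_i$ for $i\geq1$, form a basis of $k[x,y]$. Give $x$ the weight $1$ and $u_i$ the weight $\delta_i$. The elements of the basis then have distinct weights. Let $\rho(f)$ be the largest weight occurring in the expansion of $f$.

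Any monomial in $x$ and the $u_i$ is expanded by repeatedly replacing $u_i^{n_i}$ by $x^{a_i}+u_{i+1}$. The process stops, because each new monomial has smaller degree in $y$, or the same degree and fewer factors $u_j$. Since $\delta_{i+1}<2<a_i=n_i\delta_i$, each replacement produces one monomial of the same weight and one of smaller weight. It follows that $-\rho$ defines a rational valuation, and that the semigroup of $\rho$ is generated by $1$ and the $\delta_i$.

By \cite[Theorem 3.4]{N}, this semigroup is well ordered exactly when the set of the $\delta_i$ is. Every interval contains fractions with arbitrarily large prime denominator. Choosing the $\delta_i$ one at a time, we can therefore give their set the order type of any countably infinite ordinal. For all the weights so obtained, the polynomials of weight at most $2$ form an infinite dimensional space.

\section{The divisor at infinity of an order domain}

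We return to a finitely generated domain $R$ of dimension $n\geq1$ over a perfect field $k$ of characteristic $p>0$. For a real valuation $\mu$ of $K$ and $M\in\R$, set
$$R_M(\mu)=\{f\in R\mid\mu(f)\geq-M\}.$$
We say that $\mu$ has \emph{finite volume} if $\dim_kR_M(\mu)=O(M^n)$ as $M\to\infty$. We say that $\mu$ \emph{controls poles} if for every real valuation $\mu'$ of $K$ there is a constant $c>0$ such that $-\mu'(f)\leq-c\mu(f)$ for all non zero $f\in R$.

\begin{lemma}\label{growth}
If $\mu$ has finite volume, it controls poles. If $\mu$ controls poles, all the $R_M(\mu)$ are finite dimensional.
\end{lemma}

\begin{proof}
Assume that $\mu$ has finite volume and set $\rho=-\mu$. Every valuation vanishes on the non zero elements algebraic over $k$, so let $f\in R$ be transcendental. Then $\rho(f)>0$, since otherwise $k[f]\subset R_0(\mu)$.

Choose a Noether normalization $k[T_1,\ldots,T_n]\subset R$. The minimal polynomial $P(T,Z)\in k[T][Z]$ of $f$ is monic in $Z$ and generates the ideal of relations between $T_1,\ldots,T_n,f$. Let $d_i$ be its degree in $T_i$. The monomials $f^aT^b$ with $b_i<d_i$ are linearly independent over $k$. If $d_i>0$, the number of those which lie in $R_M(\mu)$ is asymptotic to
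$$\frac{d_iM^n}{n!\,\rho(f)\prod_{j\neq i}\rho(T_j)}.$$
Hence $d_i\leq c_1\rho(f)$, with $c_1$ independent of $f$, and the coefficients of $P$ have degree at most $nc_1\rho(f)$. Since $P$ is monic, it follows that
$$-\mu'(f)\leq nc_1\rho(f)\max\bigl(0,-\mu'(T_1),\ldots,-\mu'(T_n)\bigr).$$

For the second assertion, embed the normalization of $\Spec R$ in a normal projective variety. The elements of $R_M(\mu)$ have bounded poles along each of the finitely many boundary divisors, and no other poles.
\end{proof}

The next lemma is the usual count of lattice points in a cone of values, as in \cite{K-K}.

\begin{lemma}\label{cone}
Let $\Oo$ be a regular local ring, essentially of finite type over $k$ and with residue field $k$, whose field of fractions is a finite purely inseparable extension of $K$. Let $t_1,\ldots,t_n$ be a regular system of parameters with $R\subset\Oo[1/t_1\cdots t_n]$. Let $v$ be a rational valuation dominating $\Oo$ such that the $v(t_i)$ are linearly independent, and use them to identify its value group with $\Z^n$. Let $C\subset\R^n$ be the closed convex cone generated by $v(R\setminus\{0\})$.

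Then the $W\in\R^n_{>0}$ which are negative on $C\setminus\{0\}$ form an open cone, and for each of them the restriction of $\mu_W$ to $K$ has finite volume.
\end{lemma}

\begin{proof}
The intersection of $C$ with the unit sphere is compact. This gives openness, and a constant $c>0$ such that $W(u)\leq-c\Vert u\Vert$ on $C$. For $f\in R\setminus\{0\}$ the vector $v(f)$ is one of the exponents in (\ref{expansion}), so
$$\mu_W(f)\leq W(v(f))\leq-c\Vert v(f)\Vert.$$
Thus the rational valuation $v$ takes $O(M^n)$ values on $R_M(\mu_W)$.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a finitely generated domain of dimension $n\geq1$ over a perfect field $k$ of positive characteristic. The following conditions are equivalent:
\begin{enumerate}
\item The ring $R$ is an order domain.
\item The field $K$ has a real rational valuation of finite volume whose value group is isomorphic to $\Z^n$.
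\item There is a prime divisor $E$ such that $k(E)$ has a rational valuation and $\ord_E$ controls poles.
\item There is a prime divisor $E$ such that $k(E)$ has a rational valuation and, for every $M$, the elements $f\in R$ with $\deg_Ef\leq M$ form a finite dimensional space.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $-\nu$ be a weight on $R$. By Lemma \ref{invariance} the set $S=R^\infty\setminus\{0\}$ is admissible, so Proposition \ref{maxrank} provides a block order and a valuation $v$. The set $v(S)$ is stable under addition and under division by $p$. Its closure is therefore the closed convex cone $C$ generated by $v(R\setminus\{0\})$. This cone contains no line and no positive vector.

Apply Theorem \ref{temkin} to $v$, taking for $\Sigma$ a set of generators of $R$ together with $n$ elements of $K$ whose values are linearly independent. The resulting ring $\Oo$ has residue field $k$. The values of its parameters generate a group of rank $n$, so there are $n$ parameters $t_1,\ldots,t_n$ and their values are independent. We are in the situation of Lemma \ref{cone}.

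Let $D$ be the cone spanned by the $v(t_i)$. Its non zero vectors are positive, so $C\cap D=\{0\}$, and consequently the cone $C-D$ is closed. It contains no line. Indeed, an equality $(c-d)+(c'-d')=0$ gives $c+c'=d+d'\in C\cap D$, hence $d=d'=0$ and then $c=c'=0$. So some linear form $W$ is negative on $(C-D)\setminus\{0\}$. It is positive on the $v(t_i)$ and negative on $C\setminus\{0\}$, which shows that the open cone of Lemma \ref{cone} is not empty.

Choose in it a vector $W$ whose coordinates are linearly independent over $\Q$. Then $\mu_W$ is rational and has finite volume. Its value group on $K$ has finite index in $W(\Z^n)$. This proves (2).

Choose now $W$ with integer coordinates. Then $\mu_W$ is discrete, and its residue field is purely transcendental of degree $n-1$ over $k$. Its restriction to $K$ is a multiple of $\ord_E$ for a prime divisor $E$. The field $k(E)$ is contained in a field of rational functions over $k$, so it has a rational valuation. By Lemma \ref{growth}, $\ord_E$ controls poles. This proves (3).

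The same lemma shows that (3) implies (4). Under (4), compose $\ord_E$ with a rational valuation of $k(E)$. We obtain a rational valuation $\nu'$ such that each element of $-\nu'(R\setminus\{0\})$ has only finitely many predecessors. The valuation in (2) has this property too. So each of (2) and (4) implies (1).
\end{proof}

\begin{corollary}\label{agree}
The ring $R$ is an order domain in the sense of Geil and Pellikaan if and only if it is one in the sense of H{\o}holdt, van Lint and Pellikaan, that is, if and only if it has a weight whose semigroup has the order type of $\N$.
\end{corollary}

\begin{proof}
The weight given by Theorem \ref{main}, (2) has this order type.
\end{proof}

\begin{corollary}\label{sweedler}
Let $\nu$ be a real rational valuation of $K$ of rational rank $n$. Then $-\nu$ is a weight on $R$ if and only if $\nu$ controls poles. In particular, $-\nu$ is a weight on $k[T_1,\ldots,T_n]$ if and only if there is a constant $c>0$ such that $-\nu(f)\geq c\deg f$ for all non zero polynomials $f$.
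\end{corollary}

\begin{proof}
Suppose that $-\nu$ is a weight. Apply Lemma \ref{perron} to generators of $R$ and to $n$ elements with independent values. We obtain a chart with $r=n$, $s=0$ and $\mu_w=\nu$. Parts (1) and (2) of Proposition \ref{step}, for $S=R^\infty\setminus\{0\}$, show that $w$ is negative at every non zero point of the closed cone generated by the leading exponents. By Lemmas \ref{cone} and \ref{growth}, $\nu$ controls poles. For the polynomial ring we take $\mu'=-\deg$. Conversely, each of the stated conditions makes the spaces $R_M(\nu)$ finite dimensional.
\end{proof}

\begin{remark}
1) For $n=1$, the Riemann--Roch theorem shows that condition (4) holds exactly when $E$ is rational and is the only place at infinity. We recover the theorem of \cite{Ma}.

\noindent 2) The example of Section \ref{basic} shows that the hypothesis on the rational rank cannot be removed from Corollary \ref{sweedler}.
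\end{remark}

\section{Finitely generated weights on surfaces}

Let $R$ be normal of dimension two. A \emph{compactification} of $X=\Spec R$ will be a normal projective surface $Y$ containing $X$ as a dense open subset and regular along the boundary $Y\setminus X$. By a theorem of Goodman (see \cite[Chapter II, Theorem 4.2]{H}), the boundary is connected and is the support of an effective ample divisor $A$.

We also use the fact that a nef and big line bundle on a projective surface over a finite field is semiample (\cite[Corollary 0.3]{Ke}, going back to \cite{Ar}). The use of a torsion divisor class to obtain finite generation is as in \cite{AnD}.

\begin{theorem}\label{surface}
Let $R$ be a finitely generated normal domain of dimension two over a perfect field $k$ of positive characteristic.
\begin{enumerate}
\item The ring $R$ is an order domain if and only if some compactification has a boundary component $E$ with a smooth rational point, such that the intersection matrix of the other boundary components $D_1,\ldots,D_l$ is negative definite.
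\item If $k$ is finite and $R$ is an order domain, then $R$ has a weight whose semigroup is finitely generated.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $E$ and the $D_i$ are as in (1). Recall that a $\Q$-divisor supported on the $D_i$ whose intersection with each of them is $\leq0$ is effective. So there is an effective divisor $H=aE+\sum a_iD_i$ with $a>0$ and $H\cdot D_i=0$ for all $i$. For a non zero $f\in R$ write
\begin{equation}\label{divf}
\dv f=Z_f-dE+\sum c_iD_i,\qquad d=\deg_Ef,
\end{equation}
where $Z_f$ is effective and has no boundary component. The divisor $\dv f+\frac daH-Z_f$ is supported on the $D_i$, and its intersection with $D_j$ is $-Z_f\cdot D_j\leq0$. Hence $\dv f+\frac daH\geq0$. Condition (4) of Theorem \ref{main} follows, and $R$ is an order domain.

Conversely, let $R$ be an order domain and let $\nu$ be the valuation of Theorem \ref{main}, (2). Its center on any compactification is a rational point of the boundary. Blow up the successive centers until a local equation of the boundary, and two elements with independent values, are units times monomials. The local ring at the center is then a chart with $r=2$.

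As in the proof of Corollary \ref{sweedler}, the open cone of Lemma \ref{cone} is not empty, and we choose in it a pair $W$ of coprime integers. After further point blowings-up, $\mu_W$ is the order along a boundary component $E\simeq\mathbf P^1_k$. It meets the other components $D_1,\ldots,D_l$ at most at $0$ and $\infty$. Let $Q\in E$ be the point $1$. The spaces $R_M(\ord_E)$ are finite dimensional.

Suppose that the matrix $(D_i\cdot D_j)$ is not negative definite. Its entries off the diagonal are non negative, so its largest eigenvalue has an eigenvector with non negative coordinates. The rational polyhedral cone of effective combinations $Z$ of the $D_i$ with all $Z\cdot D_j\geq0$ is therefore not zero. Let $Z$ be a non zero integral point of it. Then $Z^2\geq0$ and $A\cdot Z>0$. For a fixed large $m$, the Riemann--Roch theorem on a resolution of $Y$ shows that $h^0(Y,mA+jZ)$ tends to infinity with $j$. All these sections are elements of $R$ with pole order along $E$ bounded independently of $j$. This contradiction proves (1).

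\medskip
Assume now that $k$ is finite. Keep $E$ and $Q$ as just constructed, and let $H$ be as above. All the $a_i$ are positive, since the boundary is connected. As $A$ is supported on the boundary, the positive number $H\cdot A$ is a positive multiple of $H\cdot E$. A curve not contained in the boundary meets it, because $X$ is affine. So $H$ is nef and big, and the $D_i$ are the only curves orthogonal to it.

Let $t$ be a local equation of $E$ at $Q$. For a non zero $f\in R$ set
$$d(f)=\deg_Ef,\qquad b(f)=\ord_Q\bigl((ft^{d(f)})\vert_E\bigr).$$
The function $(d,-b)$, with the lexicographic order, is the weight obtained by composing $\ord_E$ and $\ord_Q$. Intersecting (\ref{divf}) with $H$ gives
$$d(f)\,H\cdot E=H\cdot Z_f\geq a\,E\cdot Z_f\geq a\,b(f)\geq0.$$
So the semigroup $\Gamma$ of the pairs $(d(f),b(f))$ lies in the cone spanned by $(1,0)$ and $(a,H\cdot E)$. It suffices to find a non zero element of $\Gamma$ on each of the two edges. Indeed the semigroup algebra of the lattice points of the cone is then finite over the polynomial ring generated by these two elements, and so is its submodule $k[\Gamma]$.

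Replacing $H$ by a multiple, we may assume that $\Oo_Y(H)=\phi^*L$, where $\phi\colon Y\to\overline Y$ is a birational morphism to a normal projective surface and $L$ is very ample. A section not vanishing at $Q$ gives the element $(a,0)$ of $\Gamma$.

The morphism $\phi$ contracts only the $D_i$. So $Q$ is a smooth rational point of the integral curve $\overline E=\phi(E)$, on which $L$ has degree $H\cdot E$. The group of line bundles of degree zero on $\overline E$ is finite, because $k$ is finite. Hence some power $L^j\vert_{\overline E}$ has a section with divisor $j(H\cdot E)Q$. By Serre vanishing we may assume, after raising it to a power, that this section extends to $\overline Y$. It gives the element $j(a,H\cdot E)$ of $\Gamma$. This proves (2).
\end{proof}

The last statement shows that a finitely generated order domain need not have a finitely generated weight, even over a finite field.

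\begin{proposition}\label{nonnormal}
Over any field $k$, the ring
$$R=\{f\in k[x,y]\mid f(t,0)=f(t^2,t),\ f(0,t)=f(t,t^2)\}$$
is a finitely generated order domain of dimension two. None of its weights has a finitely generated semigroup.
\end{proposition}

\begin{proof}
Let $I\subset R$ be the ideal in $k[x,y]$ of the union of the four parametrized curves. The ring $k[x,y]/I$ has finite codimension in $k[t]^4$. So $R/I$ has finite codimension in the subring $k[t]^2$ defined by the two equalities. It follows that $k[x,y]$ is finite over $R$. Hence $R$ is finitely generated, by the Artin--Tate lemma, and its field of fractions is $k(x,y)$. Any monomial order restricts to a weight on $R$.

Suppose that a weight $\rho$ has a semigroup generated by $\rho(g_1),\ldots,\rho(g_l)>0$. By well ordering, each $f\in R$ is a finite linear combination of monomials in the $g_i$ of weight at most $\rho(f)$. The graded algebra ${\rm gr}_\rho R$ is a domain defined by finitely many binomials, and its dimension is the rational rank of $\rho$, which is at most two. Each binomial, evaluated at the $g_i$, is a combination of monomials of smaller weight.

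Choose a homomorphism $\lambda$ from the value group to $\Z$ which is positive on the $\rho(g_i)$ and preserves these finitely many strict inequalities. Give $g_i$ the degree $\lambda(\rho(g_i))$, and let $d(f)$ be the least degree of a polynomial in the $g_i$ representing $f$. Then ${\rm gr}_dR$ is a quotient of ${\rm gr}_\rho R$ and has dimension two, so the two rings are equal (compare \cite[Lemma 4.3]{Te} for this argument in the local case). Thus ${\rm gr}_dR$ is a domain and $-d$ is a valuation.

Choose $g,h\in R$ of the same degree $\delta>0$ such that ${\rm gr}_dR$ is finite over the ring generated by their leading forms. Then $R$ is finite over $k[g,h]$, compatibly with degrees. We claim that $-d$ is the only real valuation $\mu$ such that $\mu(g)=\mu(h)=-\delta$ and $g/h$ has a transcendental residue. Finiteness gives $-\mu\leq d+c$ on $R$ for a constant $c$, and applying this to powers gives $-\mu\leq d$. The resulting map from ${\rm gr}_dR$ to the graded ring of $\mu$ is injective on the ring generated by the leading forms of $g$ and $h$. By integrality it is injective, so $\mu=-d$.

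Let $m$ be the larger of the usual degrees of $g$ and $h$. These polynomials are coprime, since they define a finite map. Consider the pencil of curves of degree $m$ which they span in $\mathbf P^2$. Above each base point at infinity there is a prime divisor on which $g/h$ is not constant. Along it $g$ and $h$ have a pole, because $x$ and $y$ are integral over $k[g,h]$. By the claim, there is at most one base point at infinity.

By symmetry we may assume that the point at infinity of the $x$-axis is not a base point. Then the monomial $x^m$ occurs in $g$ or in $h$, say in $g$. So $g(t,0)$ has degree $m$ while $g(t^2,t)$ has degree $2m$. This contradicts $g\in R$.
\end{proof}

\begin{remark}
1) We do not know whether Theorem \ref{surface}, (2) extends to normal rings of dimension at least three.

\noindent 2) The proof of Theorem \ref{main} depends on the Frobenius map through Lemma \ref{contract}, and we make no claim about that theorem in characteristic zero.
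\end{remark}

\end{document}
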